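\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Sharp quantization of K\"ahler--Ricci flows]{Sharp quantization of K\"ahler--Ricci flows: all times and singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman showed that $m$ steps of Donaldson's iteration at level $k$, started at a smooth positively curved metric, approximate the K\"ahler--Ricci flow up to an error $O(m/k^2)$. We prove a complete asymptotic expansion of the iteration in the $C^\infty$-topology which is uniform over all $m\ge0$. On a Calabi--Yau manifold the error turns out to be $O(1/k^2)$ for all time, and this rate is optimal. We then show that the iteration converges smoothly to the weak flow when the initial metric is merely bounded or of finite energy. For strictly positive currents with zero Lelong numbers convergence can fail, and we give a necessary and sufficient condition for it in terms of the iterated logarithm $\log^*$. The (anti-) canonical settings are also treated.
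\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $L$ be an ample line bundle over a compact connected complex manifold $X$ of dimension $n$. Fix a Hermitian metric $|\cdot|$ on $L$ whose curvature is a K\"ahler form $\omega\in2\pi c_1(L)$. A \emph{weight} is a function $\phi$ on $X$. It stands for the metric $|\cdot|^2e^{-\phi}$, with curvature $\omega_\phi=\omega+dd^c\phi$, where $dd^c=i\partial\bar\partial$. Let $\cH$ be the space of smooth weights with $\omega_\phi>0$, and put $\MA(\phi)=\omega_\phi^n/\int\omega^n$.

Fix a smooth volume form $\mu$ of mass one and $\lambda\in\{0,1,-1\}$, and put $\mu_\phi=e^{\lambda\phi}\mu/\int e^{\lambda\phi}\mu$. For $\lambda=0$ any $L$ and $\mu$ are allowed, the \emph{Calabi--Yau case} being $\Ric\mu=0$. For $\lambda=\pm1$ we assume that $L=\lambda K_X$ and $\Ric\mu=-\lambda\omega$; this is the \emph{(anti-) canonical setting}. The K\"ahler--Ricci flow is
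\begin{equation}\label{flow}
\frac{\partial\phi_t}{\partial t}=F(\phi_t),\qquad F(\phi):=\log\frac{\MA(\phi)}{\mu_\phi}.
\end{equation}
Its quantization at level $k$ is Donaldson's iteration \cite{Do}. Written on weights it is the \emph{Bergman iteration} $\phi^{(k)}_m=T^m\phi_0$, where
\[
T\phi=\frac1k\log\Big(\frac1{N_k}\sum_{i=1}^{N_k}|s_i|^2\Big)
=\frac1k\log\Big(\frac1{N_k}\sup_{s\ne0}\frac{|s|^2}{\int|s|^2e^{-k\phi}\mu_\phi}\Big)
\]
and $(s_i)$ is a basis of $H^0(X,kL)$ which is orthonormal for $\Hilb(\phi)=\int|\cdot|^2e^{-k\phi}\mu_\phi$.

Confirming an expectation of Donaldson, Berman \cite[Theorems 3.15 and 4.18]{Be} proved that for $\phi_0\in\cH$
\begin{equation}\label{berman}
\sup_X|\phi^{(k)}_m-\phi_{m/k}|\le Cm/k^2,
\end{equation}
where $m/k$ has to stay bounded if $\lambda=-1$. Takahashi \cite{Ta} obtained the bound $O(1/k)$ in every $C^l$-norm for bounded $m/k$, and left open the case when $m/k\to\infty$. Both proofs need the initial weight to be smooth and strictly positively curved. The flow itself does not: by Guedj--Zeriahi \cite{GZ} it instantly smooths any $\omega$-plurisubharmonic ($\omega$-psh) weight with zero Lelong numbers.

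\subsection{Outline of the main results}

The aim of this paper is to find the true size of the error in \eqref{berman} over the whole range of $m$, and to decide for which singular initial weights the convergence persists.

We call the flow \emph{stable} if $\phi_t\to\phi_\infty\in\cH$ smoothly and $\lambda+\lambda_1>0$, where $\lambda_1$ is the first positive eigenvalue of $-\tr_{\omega_{\phi_\infty}}dd^c$. This always holds when $\lambda\ge0$ \cite{Cao}. When $\lambda=-1$ it holds if $X$ has a K\"ahler--Einstein metric and no holomorphic vector fields, by \cite{TZ} and the Lichnerowicz--Matsushima bound $\lambda_1>1$. For the convergence on the level of weights see \cite[Theorems 3.1 and 4.1]{Be}.

For a stable flow with $\phi_0\in\cH$ we prove a complete expansion
\[
\phi^{(k)}_m\sim\phi_{m/k}+k^{-1}\eta_1(m/k)+k^{-2}\eta_2(m/k)+\cdots
\]
in $C^\infty(X)$, with bounded coefficients and \emph{uniformly for all} $m\ge0$ (Theorem \ref{thm:exp}). In particular $\phi^{(k)}_m\to\phi_\infty$ smoothly whenever $k\to\infty$ and $m/k\to\infty$. This was expected in \cite{Ta} for $m$ growing polynomially in $k$.

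\subsubsection*{The Calabi--Yau setting}

When $\lambda=0$, the coefficient $\eta_1$ vanishes for all initial weights precisely in the Calabi--Yau case. There we obtain (Theorem \ref{thm:cy}), for all $l$ and $m$,
\[
\|\phi^{(k)}_m-\phi_{m/k}\|_{C^l}\le C_l\min(m,k)/k^3 .
\]
The order $k^{-2}$ is attained whenever the flow is not stationary.

Next, call a Borel weight $\phi_0$ \emph{admissible} if it is bounded above and dominates, almost everywhere, a $(1-\delta)\omega$-psh function with zero Lelong numbers, for some $\delta>0$. This is a weak form of the condition $\omega_{\phi_0}>0$. It holds for all bounded weights, psh or not, for all K\"ahler currents with zero Lelong numbers, and for all $\omega$-psh weights of full Monge--Amp\`ere mass. Let $\phi_t$ be the weak flow starting at the $\omega$-psh envelope of $\phi_0$. For $\lambda=0$ we show (Theorem \ref{thm:sing}) that $\phi^{(k)}_m-\phi_{m/k}\to0$ smoothly, uniformly for $m/k\ge\tau$ and for every $\tau>0$, \emph{if and only if}
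\begin{equation}\label{crit}
\log^*\cD(\phi^{(k)}_1)=o(k),\qquad \cD(\phi):=\int i\partial\phi\wedge\bar\partial\phi\wedge\omega^{n-1}.
\end{equation}
Here $\log^*x$ is the number of times the logarithm must be applied to $x$ to reach a number $\le1$. The condition holds for all bounded weights and all weights of finite energy. But on every $(X,L)$ it fails for some K\"ahler current with zero Lelong numbers. The reason for $\log^*$ is that one step of the iteration turns a logarithmic well of depth $A$ along a divisor into a well of depth about $\log A$.

\subsubsection*{The (anti-) canonical setting}

Here the K\"ahler forms of the iteration and of the flow again agree up to $O(k^{-2})$, once the time step $1/k$ is replaced by $1/(k-\lambda/2)$. When $L=K_X$ the iteration converges to the weak flow for \emph{every} admissible weight, and when $L=-K_X$ it does so for every bounded weight (Theorem \ref{thm:can}).

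We do not obtain a rate of convergence for singular initial weights, and we do not treat non-admissible ones.

\subsection{Further relations to previous results}

On bounded time intervals the coefficients $\eta_j$ were constructed by Takahashi \cite{Ta}, following Fine \cite{Fi}. Hisamoto \cite{Hi} used \eqref{berman} to study a quantized flow in continuous time. The behaviour of the iteration near balanced metrics is studied in \cite{IKPS,Io} through the spectral gap of the Berezin transform, and the rate $k^{-2}$ is familiar from the balanced approximation of Ricci flat metrics \cite{Do}.

Lemma \ref{lem:heat} below is a nonlinear sup-norm version of the comparison between the Berezin transform and the heat operator, which was predicted in \cite{Do} and proved in $L^2$ by Liu--Ma in the appendix to \cite{Fi}. The passage from uniform to smooth convergence is modelled on Savin's small perturbation theorem \cite{Sa}, with a discrete Alexandrov--Bakelman--Pucci argument in the spirit of \cite{KT}. The last step of Proposition \ref{prop:layer} quantizes a subsolution used in \cite{GZ}. The use of the Ohsawa--Takegoshi theorem to bound Bergman kernels from below goes back to Demailly \cite{De}.

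\subsection{Organization of the paper}

Section \ref{sec:gen} contains the regularity theory and the large time analysis, for all values of $\lambda$. Section \ref{sec:cy} treats a fixed measure and section \ref{sec:can} the (anti-) canonical setting.

\section{The general setting}\label{sec:gen}

Throughout, $\|\cdot\|$ is the sup-norm, $k$ is large, and constants are independent of $k$ and $m$. We write $\Delta_\psi=\tr_{\omega_\psi}dd^c$ and $S=\tr_{\omega_\psi}\Ric\omega_\psi$, and $\bar S$ for the mean of $S$. Let $\cB(l,M)$ be the convex set of all $\psi\in\cH$ with $\|\psi\|_{C^l}\le M$ and $\omega_\psi\ge\omega/M$.

\subsection{The Bergman iteration and its formal solutions}

By definition
\begin{equation}\label{trace}
T(\phi+c)=T\phi+c\quad(c\in\mathbb R),\qquad\int e^{k(T\phi-\phi)}\mu_\phi=1 .
\end{equation}
For a fixed measure $T$ is order preserving. Replacing $\mu_\phi$ by $\mu_\psi$ changes $T\phi$ by at most $\frac2k\|\phi-\psi\|$. Hence
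\begin{equation}\label{lip}
\begin{gathered}
\|T\phi-T\psi\|\le(1+\tfrac2k)\|\phi-\psi\|,\\
\phi\ge\psi\ \Longrightarrow\ T\phi\ge T\psi-\tfrac2k\|\phi-\psi\|.
\end{gathered}
\end{equation}
We use two monotone functionals from \cite{Do,Be}. The first is $I(\phi)=\lambda^{-1}\log\int e^{\lambda\phi}\mu$, read as $\int\phi\,\mu$ if $\lambda=0$. It decreases under $T$ by \eqref{trace} and Jensen's inequality. The second is $E(\phi)=-(kN_k)^{-1}\log\det\Hilb(\phi)$. It increases under $T$, because $\Hilb(T\phi)$ has trace $N_k$ with respect to $\Hilb(\phi)$. Both are $2$-Lipschitz and commute with adding constants.

The Bergman kernel expansion, in the uniform version of \cite{DLM}, says the following. Given $N$ and $l_0$ there is $l$ such that
\begin{equation}\label{tyz}
k(T\psi-\psi)=\sum_{j=0}^Nk^{-j}F_j(\psi)+O(k^{-N-1})\quad\text{in }C^{l_0},
\end{equation}
uniformly on $\cB(l,M)$. Here $F_0=F$, $F_1=\Delta_\psi F+\frac12(S-\bar S)$, and the higher $F_j$ are smooth nonlinear differential operators. The linearization of $F$ at $\psi$ is
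\[
\cL_\psi u=\Delta_\psi u-\lambda\Big(u-\int u\,\mu_\psi\Big).
\]

For time dependent functions $\eta_0,\dots,\eta_N$ put $[\eta]=\sum_jk^{-j}\eta_j$. Expand the equation $[\eta](t+1/k)=T[\eta](t)$ in powers of $1/k$, and eliminate higher time derivatives successively. This gives a triangular system
\begin{equation}\label{system}
\dot\eta_0=F(\eta_0),\qquad\dot\eta_j=\cL_{\eta_0}\eta_j+G_j(\eta_0,\dots,\eta_{j-1}),
\end{equation}
where $G_j$ involves only space derivatives and integrals over $X$. By Taylor's formula, any solution on $[t,t+1/k]$ satisfies
\begin{equation}\label{consist}
\|T[\eta](t)-[\eta](t+1/k)\|_{C^{l_0}}\le Ck^{-N-2}.
\end{equation}
The constant depends only on a lower bound for $\omega_{\eta_0}$ and on bounds for finitely many space derivatives of the $\eta_j$. Since $G_1=F_1-\frac12\cL F$ and $\Delta_\psi F+S=\tr_{\omega_\psi}\Ric\mu_\psi$, we have
\begin{equation}\label{G1}
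G_1(\psi)=\frac12\big(\tr_{\omega_\psi}\Ric\mu_\psi-\bar S\big)+\frac\lambda2\Big(F(\psi)-\int F(\psi)\mu_\psi\Big).
\end{equation}

\begin{lem}\label{lem:bern}
Let $\psi\in\cB(l,M)$ with $l$ large. If $\|\phi-\psi\|\le\e\le1/k$, then $\|T\phi-T\psi\|_{C^{l_0}}\le Ck^{l_0}\e$.
\end{lem}

\begin{proof}
Diagonalizing the two Hermitian forms gives
\[
e^{k(T\phi-T\psi)}=1+\sum a_i|s_i|^2\Big/\sum|s_i|^2,\qquad|a_i|\le Ck\e,
\]
with $(s_i)$ orthonormal for $\Hilb(\psi)$. The left side is bounded away from zero. By \eqref{tyz}, on any ball of radius $1/k$ there is a holomorphic frame in which $\sum|s_i|^2$ is comparable to $1$. Now apply Cauchy's estimates to the vector valued function $(s_i)$.
\end{proof}

\subsection{Comparison with the heat operator}

Put $Q_\psi=e^{\Delta_\psi/k}$. The point of the next lemma is that its upper bound has no quadratic term.

\begin{lem}\label{lem:heat}
There is $l_*\ge2$ such that, for $\psi\in\cB(l_*,M)$ and all bounded $u$,
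\begin{equation}\label{heat}
-Ck\|u\|^2-\tfrac Ck\|u\|\le T(\psi+u)-T\psi-Q_\psi u\le\tfrac Ck\|u\|.
\end{equation}
If also $\psi+u\in\cB(l_*,M)$, then $\|T(\psi+u)-T\psi-u\|\le\frac Ck\|u\|_{C^2}$.
\end{lem}

\begin{proof}
At the cost of an error $2\|u\|/k$ we may define $T$ by the fixed measure $\mu_\psi$. Fix $x\in X$ and write $Q=Q_\psi$, $\Delta=\Delta_\psi$, $F=F(\psi)$.

\emph{Step 1: linearization.} Let $e$ be the section of unit $\Hilb(\psi)$-norm which maximizes $|e(x)|$, so that $|s(x)|=|e(x)||\langle s,e\rangle|$ for all $s$. Put $Bu(x)=\int u|e|^2e^{-k\psi}\mu_\psi$. Testing with $e$, respectively using Cauchy--Schwarz, gives
\[
-\tfrac1k\log B(e^{-ku})\le T(\psi+u)-T\psi\le\tfrac1k\log B(e^{ku}).
\]
The second derivative of $s\mapsto\log B(e^{su})$ is a variance, so it lies in $[0,\|u\|^2]$. Hence
\begin{equation}\label{lin}
\|T(\psi+u)-T\psi-Bu\|\le k\|u\|^2 .
\end{equation}

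\emph{Step 2: Jensen's inequality.} Let $H_t$ be the kernel of $e^{t\Delta}$ at $x$ with respect to $dV=\omega_\psi^n/((2\pi)^nn!)=V\MA(\psi)$. Scale the Riemannian metric so that its Laplacian is $\Delta$; its scalar curvature is then $S$. Near $x$ we have
\[
H_t=t^{-n}e^{-\varrho/t}\big(u_0+tu_1+O(t^2)\big),\qquad\varrho=d(x,\cdot)^2/4 ,
\]
and $H_t$ is exponentially small elsewhere \cite{BGM}. At $x$ one has $u_0=1$, $du_0=0$, $\Delta u_0=u_1=S/6$, $\Delta\varrho=n$ and $\Delta^2\varrho=-S/3$. Taylor expanding $e^{t\Delta}$ on the smooth functions $\varrho$, $\log u_0$ and $u_1/u_0$ therefore gives
\[
\int H_t\log H_t\,dV=-n\log t-n+tS(x)/2+O(t^2),
\]
uniformly on $\cB(l_*,M)$ if $l_*$ is large.

For a section $s\ne0$ the function $g=\log|s|^2-k\psi$ satisfies $\Delta g\ge-kn$, so $Qg\ge g-n$. With $H=H_{1/k}$, Jensen's inequality for the probability measure $H\,dV$ gives
\[
\log\int e^{g-ku}\mu_\psi\ge g(x)-n-kQu(x)-\int H\log H\,dV-\log V-QF(x).
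\]
Taking the supremum over $s$, we get
\[
k\big(T(\psi+u)-\psi\big)\le kQu+F+\frac{\Delta F+S/2}{k}+\log\frac{Vk^n}{N_k}+O(k^{-2}).
\]
Since $N_k=Vk^n(1+\bar S/2k+O(k^{-2}))$, comparison with \eqref{tyz} yields
\begin{equation}\label{jensen}
T(\psi+u)-T\psi\le Qu+Ck^{-3}.
\end{equation}

\emph{Step 3: conclusion.} Apply \eqref{lin} and \eqref{jensen} to $\pm u$ with $\|u\|=k^{-2}$. By linearity, $\|Bu-Qu\|\le C\|u\|/k$ for all $u$. Thus \eqref{lin} gives the lower bound in \eqref{heat}, and the upper bound when $\|u\|\le k^{-2}$. For $\|u\|\ge k^{-2}$ the upper bound follows from \eqref{jensen}.

For the last statement, apply \eqref{heat} along a fine subdivision of the segment from $\psi$ to $\psi+u$, and use $\|Q_{\psi'}u-u\|\le\|\Delta_{\psi'}u\|/k$.
\end{proof}

\subsection{From uniform to smooth convergence}

\begin{lem}\label{lem:osc}
Given $M$ and $\kappa>0$ there is $\delta>0$ with the following property. Assume that $r\le\delta$, $kr^2\ge1/\delta$ and $0<\e\le\delta r^{l_*}$, and put $m_*=\lceil kr^2\rceil$. Let $\psi_0,\dots,\psi_{m_*}\in\cB(l_*,M)$ satisfy $\|T\psi_m-\psi_{m+1}\|\le\e/k$, and let $\|\phi-\psi_0\|\le\e$. Then there is a smooth function $v$ with
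\[
\|T^{m_*}\phi-\psi_{m_*}-v\|\le\kappa\e,\qquad\|v\|\le2\e,\qquad\|v\|_{C^l}\le C_l(\delta r)^{-l}\e\quad\text{for all }l.
\]
\end{lem}

\begin{proof}
Put $u_m=T^m\phi-\psi_m$. By \eqref{lip}, $\|u_m\|\le2\e$. It suffices to show that $\osc u_{m_*}\le\kappa\e$ on every ball of radius $\delta r$, for then $v$ is obtained by mollifying $u_{m_*}$. Suppose that this fails, on balls with centres $x$, for a sequence of data with $\delta\to0$. All limits below refer to this sequence.

\emph{Step 1: rescaling.} Let $Z(R)=\{(y,m):d(x,y)\le R,\ 0\le m_*-m\le kR^2\}$. Along a subsequence $\e^{-1}\osc_{Z(\rho r)}u$ converges for every rational $\rho\in(0,1)$. As $\rho\to0$ the limits decrease to some $\gamma\ge\kappa$. Now let $\rho\to0$ along the sequence, so slowly that
\[
h:=(\rho^2r\sqrt k)^{-1}\to0,\qquad\e(\rho^2r)^{-l_*}\to0,
\]
and that the oscillations of $u$ on $Z(\rho r)$ and $Z(\rho^3r)$ are both $(\gamma+o(1))\e$. Note that $1/k=o(h^2)$ and $k\e h^2\to0$.

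Put $c=\min_{Z(\rho r)}u$ and $U=(u-c)/(\gamma\e)$. Use local coordinates $z=\rho^2r\zeta$ centred at $x$, and the time $s_m=(m-m_*)h^2\le0$. Then $|U|\le4/\kappa$ everywhere, and $0\le U\le1+o(1)$ on bounded sets of $(\zeta,s)$. Moreover there are points $p,q\to(0,0)$ with $U(p)\to1$ and $U(q)\to0$.

\emph{Step 2: $U\to1$ in measure on $\{|\zeta|\le1,\ -2\le s\le0\}$.} By \eqref{heat}, $U_{m+1}\le Q_{\psi_m}U_m+C/k$. Fix $\sigma>0$ and let $-2\le s_j\le-\sigma$. Iterating gives $U(p)\le\int U_j\,d\pi_j+o(1)$. Here the probability measure $\pi_j$ is the fundamental solution of a heat equation whose coefficients are piecewise constant in time, uniformly elliptic and uniformly $C^1$ in space. By the two-sided Gaussian bounds \cite{Ar}, the $\pi_j$ are tight in the variable $\zeta$ and have density at least $c_\sigma>0$ on $\{|\zeta|\le1\}$. So $\int_{|\zeta|\le1}|1-U_j|\to0$, uniformly in such $j$.

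\emph{Step 3: $U\le1/10$ on a set of measure bounded below.} Choose a smooth nondecreasing $\chi$ with $\chi(t)=t$ for $t\le1$ and $\chi(t)=1+4/\kappa$ for large $t$. For $y\in\mathbb C^n$ with $|y|\le1/10$ put $P_y=-\chi(|\zeta-y|^2)$, extended to $X$ by a constant. Define
\[
g_m(y)=\min_X(U_m-P_y)-s_m/10 .
\]
Start at the last index with $s_m\le-1$, where $g_m\ge1/10$. At the time of $q$ we have $g_m\le1/100+o(1)$. Let $d_m(y)\ge0$ be the decrease, at step $m$, of the running minimum of $\min(g_m(y),1/20)$. Then
\begin{equation}\label{records}
\sum_md_m(y)\ge1/30 .
\end{equation}

Suppose that $d_m(y)>0$. Then $b:=\min(U_m-P_y)<1/20$, and the minimum is attained at a point $\xi$ with $|\xi|<1/2$. Since $g_{m-1}\ge g_m+d_m$,
\[
w:=U_{m-1}-P_y-b+h^2\ge d_m(y)\quad\text{on }X.
\]
Put $w'=\min(w,\Lambda h^2)$, for a constant $\Lambda$ to be chosen. Put $v'=c+\gamma\e(P_y+b-h^2)$ and $\psi'=\psi_{m-1}+v'$. Then $\|v'\|_{C^{l_*}}\to0$, $\|v'\|_{C^2}\le Ck\e h^2$, and $T^{m-1}\phi\ge\psi'+\gamma\e w'$. So \eqref{lip} and both parts of Lemma \ref{lem:heat} give
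\[
u_m\ge v'+\gamma\e\,Q_{\psi'}w'-C\e h^2-Ck(\Lambda\e h^2)^2 .
\]
The last term is $o(\e h^2)$, and $u_m(\xi)=v'(\xi)+\gamma\e h^2$. Hence eventually $Q_{\psi'}w'(\xi)\le C_1h^2$, with $C_1$ independent of $\Lambda$.

Let $K$ be the cube containing $\xi$ in the $\zeta$-grid of mesh $h$. It has size $k^{-1/2}$ in $X$. By the lower bound for the heat kernel, the mean of $w'$ over $K$ is at most $C_2h^2$, with $C_2\ge C_1$ independent of $\Lambda$. Take $\Lambda=4C_2$. Then $d_m(y)\le C_1h^2$, and $w<\Lambda h^2$ on three quarters of $K$. On that part of $K$ we have $U_{m-1}\le1/10$.

If $y$ and $y'$ lead to the same pair $(m,K)$, then the affine function $P_y+b-P_{y'}-b'$ is $O(h^2)$ on half of $K$. This forces $|y-y'|\le Ch$. So each pair contributes at most $Ch^{2n+2}$ to the integral of \eqref{records} over $y$, and at least $C^{-1}h^{-2n-2}$ pairs occur. Each pair represents a space-time cell of measure $h^{2n+2}$. This proves Step 3, which contradicts Step 2.
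\end{proof}

\begin{prop}\label{prop:reg}
Let $\psi^k_t$, $0\le t\le2\tau$, be solutions of \eqref{flow} which, for every $l$, lie in a fixed set $\cB(l,M_l)$. If $\|\phi^k-\psi^k_0\|\to0$ as $k\to\infty$, then $T^m\phi^k-\psi^k_{m/k}\to0$ in $C^\infty(X)$ for $m=\lceil\tau k\rceil$.
\end{prop}

\begin{proof}
Fix $l_0$ and put $N=l_0+2$. We solve \eqref{system} with initial value $(\psi_0^k,0,\dots,0)$, but at certain times we add a small smooth function to $\eta_0$, leaving the other $\eta_j$ unchanged.

Fix a large $l\ge\max(N,l_*)$. As long as $w=\eta_0-\psi^k_t$ is small in the Sobolev space $H^l$, the usual parabolic energy estimate gives
\begin{equation}\label{energy}
\tfrac d{dt}\|w\|_{H^l}^2\le C\|w\|_{H^l}^2
\end{equation}
between the jumps. The linear equations for $\eta_1,\dots,\eta_N$ then bound these functions, with a fixed loss of derivatives; no time regularity of the coefficients is needed for this. So, if $l$ is large enough, \eqref{consist} holds between the jumps and $[\eta]$ stays in a fixed $\cB(l_*,M)$.

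Put $\e_0=\max(\|\phi^k-\psi_0^k\|,1/k)$ and $m_0=0$, and
\[
\e_j=2^{-j}\e_0,\qquad r_j=\e_j^{1/(4l)},\qquad m_{j+1}=m_j+\lceil kr_j^2\rceil .
\]
Suppose that $\|T^{m_j}\phi^k-[\eta](m_j/k)\|\le\e_j$ and $\e_j\ge k^{-N}$. Then $r_j\ge k^{-1/4}$, and Lemma \ref{lem:osc} applies with $\kappa=1/2$ as soon as $k$ is large, independently of $j$. It gives $v_j$ with $\|v_j\|_{C^l}\le C\e_j^{3/4}$. Adding $v_j$ to $\eta_0$ at time $m_{j+1}/k$, we obtain $\|T^{m_{j+1}}\phi^k-[\eta](m_{j+1}/k)\|\le\e_{j+1}$. We stop making jumps once $\e_j<k^{-N}$.

The jumps sum to $O(\e_0^{3/4})$. So by \eqref{energy}, $\|w\|_{H^l}=O(\e_0^{3/4})$ throughout, which justifies the construction. The time used by the jumps is at most $2\sum r_j^2=o(1)$. After the last jump, \eqref{lip} and \eqref{consist} give $T^m\phi^k=[\eta](m/k)+O(k^{-N})$ up to time $2\tau$. By Lemma \ref{lem:bern} and \eqref{consist}, the error at $m=\lceil\tau k\rceil$ is $O(k^{-2})$ in $C^{l_0}$. Since $[\eta]-\psi^k_t\to0$ in $C^{l_0}$, the proposition follows.
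\end{proof}

\subsection{Large times}

Assume in the next two lemmas that the flow is stable, and fix $c\in(0,\lambda+\lambda_1)$. From now on $\eta_j$ denotes the solution of \eqref{system} with $\eta_0=\phi_t$ and $\eta_j(0)=0$ for $j\ge1$. We write $\cL_t=\cL_{\phi_t}$ and $\Delta_t=\Delta_{\phi_t}$.

\begin{lem}\label{lem:eta}
There are smooth functions $\eta_j(\infty)$ such that $\eta_j(t)=\eta_j(\infty)+O(e^{-ct})$ in every $C^l$-norm.
\end{lem}

\begin{proof}
Suppose that $\dot u=\cL_tu+G$ with $G=O(e^{-ct})$ in every $C^l$. For $l\ge1$ put $|u|_l^2=\int u(-\Delta_\infty)^lu\,\MA(\phi_\infty)$. Since $\Delta_t\to\Delta_\infty$ smoothly,
\[
\tfrac12\tfrac d{dt}|u|_l^2\le-(1-o(1))|u|_{l+1}^2-\lambda|u|_l^2+|G|_l|u|_l .
\]
As $|u|_{l+1}^2\ge\lambda_1|u|_l^2$, all space derivatives of $u$ are $O(e^{-ct})$. The operator $\cL_t$ kills constants, so $\dot u=O(e^{-ct})$ as well. Thus $u$ converges at this rate.

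Applied to $u=\dot\phi_t$, which tends to $0$, this proves the case $j=0$. By induction $G_j=G_j(\infty)+O(e^{-ct})$. Put $\psi=\sum_{i<j}k^{-i}\eta_i(\infty)$. All time derivatives of the $\eta_i$ with $i<j$ tend to zero, so the definition of \eqref{system} gives
\[
k(T\psi-\psi)=k^{-j}G_j(\infty)+O(k^{-j-1}).
\]
By \eqref{trace}, $G_j(\infty)$ has mean zero with respect to $\mu_{\phi_\infty}=\MA(\phi_\infty)$. So we can solve $\cL_\infty\xi=-G_j(\infty)$ and apply the first paragraph to $u=\eta_j-\xi$.
\end{proof}

\begin{lem}\label{lem:stab}
Fix $N$ and put $\psi=\sum_{j\le N}k^{-j}\eta_j(\infty)$. There are $\e_0>0$ and $C$ such that, if $k^{-N}\le\e\le\e_0$ and $\|\phi-\psi\|\le\e$, then $\|T^m\phi-\psi\|\le C\e$ for all $m\ge0$.
\end{lem}

\begin{proof}
By \eqref{consist}, $\|T\psi-\psi\|\le Ck^{-N-2}$. By stability there is an integer $t_0$ with $\osc e^{t_0\cL_\infty}w\le\|w\|/8$ for all $w$. Apply Lemma \ref{lem:osc} with $\psi_m=\psi$, $\kappa=e^{-2t_0}/4$ and $r=\delta$. We get $\|T^{m_*}\phi-\psi-\e w_0\|\le\kappa\e$, where $\|w_0\|\le2$ and $w_0$ lies in a fixed bounded subset of $C^\infty(X)$.

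Put $w_t=e^{t\cL_\infty}w_0$. By \eqref{tyz}, for $t\le t_0$,
\[
\|T(\psi+\e w_t)-(\psi+\e w_{t+1/k})\|\le C\e(\e+1/k)/k .
\]
By \eqref{lip}, the function $T^{m_*+t_0k}\phi-\psi$ is therefore within $\e/2+C\e(\e+1/k)\le\e$ of a constant. Since $T$ commutes with constants, the argument can be repeated. Thus $\|T^m\phi-\psi-c_m\|\le C\e$ for all $m$, with constants $c_m$. The monotonicity of $I$ gives $c_m\le C\e$, and that of $E$ gives $c_m\ge-C\e$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:exp}
Let $\phi_0\in\cH$ and assume that the flow is stable. Then the $\eta_j(t)$ are bounded in $C^\infty(X)$ for $t\ge0$. For all $N,l\ge0$ there is $C$ such that, for large $k$ and all $m\ge0$,
\[
\Big\|\phi^{(k)}_m-\phi_{m/k}-\sum_{j=1}^Nk^{-j}\eta_j(m/k)\Big\|_{C^l}\le C\,\frac{\min(m,k)}{k^{N+2}}.
\]
Without stability the estimate holds for bounded $m/k$.
\end{thm}

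\begin{proof}
Put $p=N+l+2$, and form $[\eta]$ up to an order $N'\ge p(1+2/c)$. Let $m_1=\lceil pc^{-1}k\log k\rceil$. For $m\le m_1$, \eqref{lip} and \eqref{consist} give
\[
\|\phi^{(k)}_m-[\eta](m/k)\|\le Cm_1e^{2m_1/k}k^{-N'-2}\le k^{-p}.
\]
For $m\ge m_1$ we have $[\eta](m/k)=[\eta](\infty)+O(k^{-p})$ by Lemma \ref{lem:eta}. So Lemma \ref{lem:stab} extends the bound $O(k^{-p})$ to all $m$. By Lemma \ref{lem:bern} and \eqref{consist}, the difference is $O(k^{-N-2})$ in $C^l$, and it vanishes for $m=0$. The terms with $N<j\le N'$ may be dropped, since $\|\eta_j(t)\|_{C^l}\le C\min(t,1)$. For bounded $m/k$ neither Lemma \ref{lem:eta} nor Lemma \ref{lem:stab} is needed.
\end{proof}

\begin{cor}\label{cor:upgrade}
Let $(\phi_t)_{t\ge t_1}$ be a smooth solution of \eqref{flow}. Let $\phi_m^{(k)}$ be orbits of $T$ such that $\phi^{(k)}_{\lceil t_1k\rceil}\to\phi_{t_1}$ uniformly. Then, for $t_1<t_2<t_3<\infty$ and all $l$,
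\[
\sup_{t_2\le m/k<t_3}\|\phi^{(k)}_m-\phi_{m/k}\|_{C^l}\to0 .
\]
If the flow is stable, one may take $t_3=\infty$.
\end{cor}

\begin{proof}
Uniform convergence on $[t_1,t_3)$ follows from \eqref{lip} and \eqref{consist}. For a stable flow it extends to $[t_1,\infty)$ by Lemma \ref{lem:stab}, applied at a time after which $\|\phi_t-\phi_\infty\|\le\e/2$. Now use Proposition \ref{prop:reg} with $\tau=(t_2-t_1)/2$.
\end{proof}

\section{The Calabi--Yau setting}\label{sec:cy}

In this section $\lambda=0$ and $\mu$ is any smooth volume form of mass one. Thus $T$ is order preserving and the flow is stable. We denote the time $t$ flow map by $\Phi_t$.

\subsection{The optimal rate}

\begin{thm}\label{thm:cy}
Let $\phi_0\in\cH$ and $l\ge0$. For large $k$ and all $m\ge0$ the following holds.
\begin{itemize}
\item In general $\|\phi^{(k)}_m-\phi_{m/k}\|_{C^l}\le C\min(m,k)/k^2$. If $\Ric\mu\ne0$, then for some $\phi_0$ there are $c,t_0>0$ with $\|\phi^{(k)}_m-\phi_{m/k}\|\ge cm/k^2$ for $m\le t_0k$.
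\item If $\Ric\mu=0$, then $\|\phi^{(k)}_m-\phi_{m/k}\|_{C^l}\le C\min(m,k)/k^3$. The leading coefficient solves
\begin{equation}\label{eta2}
\Big(\frac\partial{\partial t}-\Delta_t\Big)\eta_2=\frac1{24}\Big(|\Rm|^2-\int\big(|\Rm|^2-|\Ric|^2\big)\MA(\phi_t)\Big),
\end{equation}
where the curvatures are those of $\omega_{\phi_t}$. Unless $\omega_{\phi_0}$ is Ricci flat, there are $c,t_0>0$ with $\|\phi^{(k)}_m-\phi_{m/k}\|\ge cm/k^3$ for $m\le t_0k$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{G1}, $G_1(\psi)=\frac12(\tr_{\omega_\psi}\Ric\mu-\bar S)$. If $\Ric\mu\ne0$, the value of this function at a suitable point can be changed by perturbing $\psi$. So $\dot\eta_1(0)\not\equiv0$ for some $\phi_0$, and the first point follows from Theorem \ref{thm:exp}.

Let $\Ric\mu=0$. Then $G_1=0$, so $\eta_1=0$, and Theorem \ref{thm:exp} gives the upper bound. Moreover, by \eqref{consist},
\[
T\phi-\Phi_{1/k}\phi=k^{-3}G_2(\phi,0)+O(k^{-4}).
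\]
To compute $G_2$, fix $\psi\in\cH$ and take $\phi=\psi-F(\psi)/k$, so that $e^{-k\phi}\mu=e^{-k\psi}\MA(\psi)$. By Lu's formula \cite{Lu}, $e^{k(T\phi-\psi)}$ is the quotient of
\[
1+\frac S{2k}+\frac1{k^2}\Big(\frac{\Delta S}3+\frac{|\Rm|^2-4|\Ric|^2+3S^2}{24}\Big)+O(k^{-3})
\]
by its mean, all curvatures being those of $\omega_\psi$. As $c_1(X)=0$, we have $\bar S=0$ and $\int S^2\MA(\psi)=\int|\Ric|^2\MA(\psi)$. If $\Gamma$ denotes the right side of \eqref{eta2} at $\psi$, it follows that
\[
T\phi=\psi+\frac S{2k^2}+\frac1{k^3}\Big(\frac{\Delta S}3-\frac{|\Ric|^2}6+\Gamma\Big)+O(k^{-4}).
\]

Along the flow the first three time derivatives of the weight are $F$, $-S$ and $-(\Delta S+|\Ric|^2)$. Since $\omega_\phi=\omega_\psi+k^{-1}\Ric\omega_\psi$,
\begin{align*}
F(\phi)&=F(\psi)+S/k-|\Ric|^2/(2k^2)+O(k^{-3}),\\
S(\phi)&=S-(\Delta S+|\Ric|^2)/k+O(k^{-2}).
\end{align*}
Taylor's formula now gives
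\[
\Phi_{1/k}\phi=\psi+\frac S{2k^2}+\frac1{k^3}\Big(\frac{\Delta S}3-\frac{|\Ric|^2}6\Big)+O(k^{-4}).
\]
Hence $G_2=\Gamma$, which is \eqref{eta2}. Finally, $\int\dot\eta_2(0)\MA(\phi_0)=\frac1{24}\int|\Ric|^2\MA(\phi_0)$. If this is positive, then $\|\eta_2(t)\|\ge ct$ for small $t$, and Theorem \ref{thm:exp} with $N=2$ gives the lower bound.
\end{proof}

\subsection{Singular initial weights}

We use the following result of Guedj--Zeriahi \cite{GZ}. Let $\varphi$ be $\omega$-psh with zero Lelong numbers, and let $\varphi_j\in\cH$ decrease to $\varphi$. Then $\Phi_t\varphi_j$ decreases to a solution $\Phi_t\varphi$ of \eqref{flow}, the \emph{weak flow}. It is smooth on $X\times(0,\infty)$, is independent of $(\varphi_j)$, and tends to $\varphi$ in $L^1$ as $t\to0$. By the maximum principle and the concavity of $\log\det$, the map $\Phi_t$ is order preserving and concave.

If $\phi_0$ is admissible, then $e^{-k\phi_0}$ is integrable for all $k$ by Skoda's theorem, so the iteration is defined. Let $P\phi_0$ be the largest $\omega$-psh function which is $\le\phi_0$ almost everywhere. It has zero Lelong numbers, and it equals $\phi_0$ if $\phi_0$ is $\omega$-psh.

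An $\omega$-psh weight $\phi_0$ of full Monge--Amp\`ere mass is admissible. Indeed, $P(b\phi_0)\not\equiv-\infty$ for every $b>1$ by \cite[Lemma 4.3]{DDL}. The function $\frac12P(2\phi_0)\le\phi_0$ dominates $\frac1bP(b\phi_0)$ for all $b\ge2$, so it has zero Lelong numbers.

\begin{thm}\label{thm:sing}
Let $\phi_0$ be admissible and put $\phi_t=\Phi_tP\phi_0$ for $t>0$. The following are equivalent.
\begin{itemize}
\item[(a)] For all $l$ and $\tau>0$, $\ \sup_{m\ge\tau k}\|\phi^{(k)}_m-\phi_{m/k}\|_{C^l}\to0$ as $k\to\infty$.
\item[(b)] For every $t>0$, $\ \|\phi^{(k)}_{\lceil tk\rceil}\|$ stays bounded as $k\to\infty$.
\item[(c)] $\log^*\cD(\phi^{(k)}_1)=o(k)$.
\end{itemize}
These conditions hold if $\log^*\int e^{-k\phi_0}\mu=o(k)$, and in particular if $\phi_0$ is bounded, or $\omega$-psh of finite energy. On every $(X,L)$ they fail for some $\frac12\omega$-psh weight with zero Lelong numbers.
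\end{thm}

We normalize $\phi_0\le0$. As $I$ decreases and $\sup\phi\le I(\phi)+C$ for $\omega$-psh $\phi$, all the $\phi^{(k)}_m$ are bounded above by one constant. For a submanifold $Z$ of dimension $d\ge1$ put
\[
\cE_Z(\phi)=\int_Z\phi\,(\omega+\omega_\phi)\wedge\omega^{d-1}.
\]
This functional is increasing on smooth $\omega$-psh functions, and $\cE_X(\phi)=2\int\phi\,\omega^n-\cD(\phi)$.

For $m\ge1$ the function $e^{k\phi^{(k)}_m}$ is a supremum of functions $|s|^2$. Testing with these sections gives $\phi^{(k)}_{m+1}\ge\phi^{(k)}_m-\frac1k\log N_k$. Together with the monotonicity of $\cE_X$ and $I$, this yields
\begin{equation}\label{Dm}
\cD(\phi^{(k)}_m)\le\cD(\phi^{(k)}_1)+C\log k\qquad(1\le m\le k).
\end{equation}

We need the following form of the Ohsawa--Takegoshi theorem.

\begin{lem}\label{lem:ot}
Let $\sigma>0$ and $k\ge k(\sigma)$. Let $\psi\in\cH$ satisfy $\omega_\psi\ge k^{-1/10}\omega$ and $\|\omega_\psi\|_{C^1}\le k^{1/10}$. Let $\Theta$ be quasi-psh with $q\omega+dd^c\Theta\ge\sigma k\,\omega_\psi$, where $q$ is an integer. Then for every $x$ there is $f\in H^0(X,qL)$ with
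\[
|f(x)|^2=e^{\Theta(x)},\qquad\int|f|^2e^{-\Theta}\mu\le\frac C{(\sigma k)^n}\,\frac{\mu}{\MA(\psi)}(x),
\]
where $C$ depends only on $(X,\omega,\mu)$.
\end{lem}

\begin{proof}
By a linear change of a standard chart, choose coordinates $\zeta$ centred at $x$ with $dd^c|\zeta|^2=\sigma k\,\omega_\psi$ at $x$. For fixed $R$ the ball $\{|\zeta|<R\}$ has diameter $O(k^{-9/20})$ in $X$. So these two forms differ by a factor at most $2$ on the ball. The local Ohsawa--Takegoshi theorem gives a section $f_0$ over the ball with the required value and bound.

Let $\vartheta$ be a cut-off function of $|\zeta|/R$, and put $G=n\vartheta\log|\zeta/R|^2\le0$. If $R$ is a large dimensional constant, then
\[
q\omega+dd^c(\Theta+G)+\Ric\mu\ge\tfrac12\sigma k\,\omega_\psi .
\]
H\"ormander's estimate solves $\bar\partial u=f_0\bar\partial\vartheta$ with $\int|u|^2e^{-\Theta-G}\mu\le C\int|f_0|^2e^{-\Theta}\mu$. This forces $u(x)=0$, and we take $f=\vartheta f_0-u$.
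\end{proof}

The next proposition says that, under \eqref{crit}, the iteration removes the singularities in an arbitrarily short time.

\begin{prop}\label{prop:layer}
Assume \eqref{crit}. Let $\varphi\le\phi_0$ a.e.\ be $(1-4\delta)\omega$-psh with zero Lelong numbers, where $0<\delta<1/4$, and let $0<\e<1$. Then there are $\varphi'\in\cH$ with $\varphi'\ge\varphi$, and integers $m_k$ with $m_k/k\to s\in(0,\e)$, such that $\phi^{(k)}_{m_k}\ge\varphi'-\e$ for large $k$.
\end{prop}

\begin{proof}
We use small parameters $\sigma,\tau,\nu>0$, to be chosen at the end in this order. Unless indicated, constants do not depend on them. Put $J=\lceil\nu k\rceil$, $p=\lceil(1-3\delta)k\rceil$ and
\[
\cF=\Big\{f\in H^0(X,pL):\int|f|^2e^{-k\varphi}\mu\le1\Big\}.
\]
By Lemma \ref{lem:ot} with $\psi=0$, and by the sub-mean value inequality,
\begin{equation}\label{Fbounds}
e^{k\varphi(x)}\le\max_{f\in\cF}|f(x)|^2\le Ck^{2n}\sup_{B(x,1/k)}e^{k\varphi}.
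\end{equation}

Cover $X$ by finitely many small charts whose coordinates $z_i$ are rational functions. For each chart choose $\theta\in H^0(X,aL)$, with no zero on the closure of the chart, such that the $\theta\,\partial/\partial z_i$ are holomorphic on $X$. For $g\in H^0(X,qL)$ put
\[
D_ig=\theta^{2+q/a}\frac\partial{\partial z_i}\big(\theta^{-q/a}g\big)
=\theta^2\nabla_ig-\tfrac qa\,\theta(\nabla_i\theta)g\ \in H^0(X,(q+2a)L).
\]
For $q\le k$ we have $|D_ig|\le C(|\nabla g|+k|g|)$ on $X$. In the frame $\theta^{1/a}$ over the chart, $D^\alpha$ is just $\partial^\alpha$. We take $\nu$ so small that $p+2aJ\le(1-2\delta)k$. With a constant $C_1$ to be determined, define the $(1-2\delta)\omega$-psh function
\[
\hat\varphi=\frac1k\log\max\big\{k^{-C_1(|\alpha|+1)}|D^\alpha f|^2:\ f\in\cF,\ |\alpha|\le J,\ \text{all charts}\big\}.
\]

\emph{Step 1: for $m_0=J+\log^*\cD(\phi^{(k)}_1)+2$ we have}
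\begin{equation}\label{step1}
\phi^{(k)}_{m_0}\ge\hat\varphi-Cm_0/k .
\end{equation}
Let $g\in H^0(X,qL)$ with $q\le(1-2\delta)k$, and let $x\in X$. There is a peak section $e\in H^0(X,(k-q)L)$ with $\int|e|^2\mu=1$, $|e(x)|^2\ge cN_k$ and $|e|^2\le k^{n+1}$, where $c=c(\delta)\in(0,1)$. Put $W_m=c^{-m}e^{k\phi^{(k)}_m}$. Testing with $ge$ gives
\begin{equation}\label{test}
\frac{|g|^2}{W_{m+1}}(x)\le\int\frac{|g|^2}{W_m}|e|^2\mu .
\end{equation}
So $a_m(g):=\log^+\sup(|g|^2/W_m)$ is nonincreasing in $m$, and $a_1(f)\le(n+1)\log k$ for $f\in\cF$. We claim that, for $D=D_i$, $1\le m\le k$ and $q+2a\le(1-2\delta)k$,
\begin{equation}\label{rec}
a_{m+1}(Dg)\le a_m(g)+C\log k+\log\big(1+\min\{\cD(\phi^{(k)}_1),\,a_m(Dg)\}\big).
\end{equation}
By \eqref{test} it suffices to estimate $\int|Dg|^2W_m^{-1}\mu$ in two ways.

First, write $\phi=\phi^{(k)}_m$ and $H=|g|^2e^{-k\phi}$. With traces and norms taken with respect to $\omega$,
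\[
\tr_\omega dd^cH\ge|\nabla g-kg\,\partial\phi|^2e^{-k\phi}-kH\tr_\omega\omega_\phi .
\]
Integrating over $X$ gives $\int|Dg|^2e^{-k\phi}\mu\le Ck^2(1+\cD(\phi))\sup H$. In view of \eqref{Dm}, this is the first bound.

Second, every $\omega$-psh function $v$ satisfies $\mu\{|\nabla v|>t\}\le C/t^2$. To see this, normalize $\sup v=0$ and restrict to a coordinate line. By the Riesz decomposition, $\partial v/\partial z_i$ is the Cauchy transform of a measure plus a bounded function. The mass and the bound are controlled by the $L^1$-norm of $1+|v|$ on a larger disc. The Cauchy kernel lies in weak $L^2$, so the estimate follows by integrating over parallel lines and using $\|v\|_{L^2}\le C$.

Take $v=\frac1k\log|g|^2$, so that $|Dg|\le Ck(1+|\nabla v|)|g|$. Then
\[
\int\frac{|Dg|^2}{W_m}\mu\le e^{a_m(g)}\int\min\Big\{e^{a_m(Dg)},\frac{|Dg|^2}{|g|^2}\Big\}\mu\le Ck^2e^{a_m(g)}\big(1+a_m(Dg)\big).
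\]
This proves \eqref{rec}.

For $j\le J$ let $a_{d,j}$ be the supremum of $a_{1+d+j}(D^\alpha f)$ over $f\in\cF$, $|\alpha|=j$ and all charts. Put $x_d=\max(1,k^{-2}\max_ja_{d,j})$. Summing \eqref{rec} over $j$, with the first entry of the minimum, gives $x_0\le\max(1,\cD(\phi^{(k)}_1))$. For $d\ge1$ the second entry gives
\[
a_{d,j}\le a_{d,j-1}+C\log k+\log(1+a_{d-1,j}).
\]
Hence $a_{d,j}\le(j+1)(C_1\log k+\log x_{d-1})$ for a suitable $C_1$, and so $x_d\le\max(1,\log x_{d-1})$. Therefore $x_d=1$ for $d=\log^*\cD(\phi^{(k)}_1)$, and then $a_{d+1,j}\le C_1(j+1)\log k$. All the times used are at most $m_0$, and $m_0\le k$ by \eqref{crit}. This proves \eqref{step1}.

\emph{Step 2: a lower bound for $\hat\varphi$.} By Demailly's regularization theorem, Skoda's theorem and dominated convergence, there is a smooth $(1-4\delta)\omega$-psh function $\varphi'\ge\varphi$ with $\int e^{2(\varphi'-\varphi)/\tau}\mu\le2$. Put $r=k^{-b}$, where $b\in(0,1/2)$ is a dimensional constant fixed in Step 3. We claim that, if $\nu$ is small compared to $\tau$ and $k$ is large,
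\begin{equation}\label{step2}
\int\Big(\sup_{B(x,r)}e^{2(\varphi'-\hat\varphi)/\tau}\Big)\mu(x)\le3 .
\end{equation}

Let $d(x,y)\le r$, and choose $f\in\cF$ with $|f(x)|^2\ge e^{k\varphi(x)}$. Expand $f$ at $y$ to order $j$, where $1\le j\le J$, in the frame $\theta^{1/a}$, and evaluate at $x$. Suppose that $2C_2r\le R\le r^{1/2}$, where $C_2\ge1$ depends only on the charts. By Cauchy's estimates the remainder is at most $(C_2r/R)^j$ times the supremum over $B(y,R)$. The norm of the frame of $pL$ varies by a factor at most $e^{CkR}$ on this ball. So \eqref{Fbounds} and the definition of $\hat\varphi$ give
\begin{equation}\label{taylor}
\varphi(x)\le\max\Big\{\hat\varphi(y)+\frac{Cj\log k}k,\ \ \sup_{B(x,2R)}\varphi+\frac{2j}k\log\frac{C_2r}R\Big\}+CR .
\end{equation}

First take $j=J$ and $R=r^{1/2}$. The second entry is at most $-\nu b\log k+C$. Since $e^{-\varphi}$ lies in every $L^q$, each ball $B(y,r)$ contains a point $x$ with $\varphi(x)\ge-o(\log k)$, uniformly in $y$. Hence
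\[
\hat\varphi\ge-(C\nu+o(1))\log k\quad\text{on }X.
\]

Next take $j=\lceil2kr^{1/2}\rceil$ and $R=2C_2r$. Let $Z$ be the set of all $x$ with $\sup_{B(x,2R)}\varphi>\varphi(x)+r^{1/2}$. For $x\notin Z$ the second entry in \eqref{taylor} is less than $\varphi(x)-CR$. Hence $\hat\varphi\ge\varphi(x)-o(1)$ on $B(x,r)$, uniformly for $x\notin Z$.

In a chart, $\varphi$ is bounded above by its mollification at scale $R$, up to $O(R)$. Since $\varphi\in W^{1,1}$, it follows that $\int(\sup_{B(x,2R)}\varphi-\varphi(x))\mu\le CR$. Thus $\mu(Z)\le Cr^{1/2}$. Altogether the integral in \eqref{step2} is at most $2+o(1)+k^{C\nu/\tau-b/2+o(1)}$, which proves the claim.

\emph{Step 3: a subsolution.} Average the function $1+\sup_{B(x,r)}e^{(\varphi'-\hat\varphi)/\tau}$ against a smooth kernel supported in balls of radius $r$. By \eqref{step2} we obtain a smooth function $\rho$ with
\[
\rho\ge1+e^{(\varphi'-\hat\varphi)/\tau},\qquad\|\rho\|_{L^2}\le C,\qquad\|\rho\|_{C^3}\le Cr^{-n-3}.
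\]
By Yau's theorem \cite{Yau} there is $\psi\in\cH$ with $\MA(\psi)=\rho\mu/\int\rho\,\mu$ and $\sup\psi=0$. By Ko\l odziej's estimate \cite{Ko}, the $L^2$-bound gives $\psi\ge-C_0$.

In the Aubin--Yau Laplacian estimate the only exponential factor is $e^{A\osc\psi}$, with $A$ depending on $\omega$ alone. The other constants in that estimate, and those in Calabi's third order estimate, are polynomial in $\|\rho\|_{C^3}$. So $\tr_{\omega_\psi}\omega$ and $\|\omega_\psi\|_{C^1}$ are bounded by $Cr^{-C(n)}$. We fix $b$ so small that $\psi$ satisfies the assumptions of Lemma \ref{lem:ot}.

Put $m_1=\lceil\tau k\rceil$ and
\[
\chi_i=\Big(1-\frac i{m_1}\Big)\hat\varphi+\frac i{m_1}\varphi'+\sigma\psi\qquad(0\le i\le m_1).
\]
If $\sigma\le2\delta$, then $\omega_{\chi_i}\ge\sigma\omega_\psi$. Lemma \ref{lem:ot} with $q=k$ and $\Theta=k\chi_i$ gives, for $i<m_1$,
\[
T\chi_i\ge\chi_i+\frac{\log\rho-C_\sigma}k\ge\chi_{i+1}-\frac{C_\sigma}k .
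\]
Since $\chi_0\le\hat\varphi$, it follows from \eqref{step1} that
\[
\phi^{(k)}_{m_0+m_1}\ge\varphi'-C_0\sigma-C_\sigma m_1/k-Cm_0/k .
\]
Here $m_1/k\to\tau$, and $m_0/k\to\nu$ by \eqref{crit}. Choosing $\sigma$, then $\tau$, then $\nu$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Clearly (a) implies (b).

\emph{(c) implies (a).} By Corollary \ref{cor:upgrade} it is enough to show that $\phi^{(k)}_{\lceil tk\rceil}\to\phi_t$ uniformly, for each $t>0$.

By \eqref{trace}, $\mu\{\phi^{(k)}_1>\phi_0+\e\}\le e^{-k\e}$. So every $L^1$-limit point of $\phi^{(k)}_1$ is $\le P\phi_0$. Let $\varphi_j\in\cH$ decrease to $P\phi_0$. By Hartogs' lemma $\phi^{(k)}_1\le\varphi_j+o(1)$, and hence $\phi^{(k)}_{\lceil tk\rceil}\le\Phi_t\varphi_j+o(1)$ by \eqref{berman}. By Dini's theorem $\Phi_t\varphi_j\to\phi_t$ uniformly. This gives the upper bound.

For the lower bound, let $\chi\le\phi_0$ be as in the definition of admissibility. Apply Proposition \ref{prop:layer} to $\varphi=(1-\beta)P\phi_0+\beta\chi$, with $\beta>0$ small. By \eqref{berman},
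\[
\phi^{(k)}_{\lceil tk\rceil}\ge\Phi_{t-s}\varphi'-\e-o(1)\ge(1-\beta)\phi_{t-s}+\beta\,\Phi_{t-s}\chi-\e-o(1).
\]
Now let $\e\to0$ and then $\beta\to0$.

\emph{(b) implies (c).} Fix $t\in(0,1)$ and put $m=\lceil tk\rceil$. Choose $n-1$ divisors in a very ample system $|aL|$ whose successive intersections are transversal, and let them vary in a small compact neighbourhood of this choice. They cut out smooth curves $Y$ (with $Y=X$ if $n=1$). By Crofton's formula and \eqref{trace}, we can choose $Y$, depending on $k$, such that
\[
\sum_{i=1}^{m-1}\int_Ye^{k(\phi^{(k)}_{i+1}-\phi^{(k)}_i)}\omega\le Ck .
\]
Let $\phi^{(k)}_i|_Y$ attain its minimum at $y_i$, and put $A_i=\max(0,-\phi^{(k)}_i(y_i))$. The function $e^{k\phi^{(k)}_i/2}\le e^{Ck}$ is the norm of a vector of holomorphic sections, so its Lipschitz constant is at most $e^{C'k}$. Hence
\[
e^{k\phi^{(k)}_i}\le e^{Ck}\big(e^{-kA_i}+d(\cdot,y_i)^2\big).
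\]
Integrating the reciprocal over a disc in $Y$ gives
\[
A_i\le C+e^{Ck}\int_Ye^{-k\phi^{(k)}_i}\omega\le e^{k(A_{i+1}+C_3)}
\]
with $C_3\ge1$. The numbers $B_i=2k(A_i+C_3)$ thus satisfy $B_i\le e^{B_{i+1}}$. By (b), $B_m\le Ck$. So $\log^*B_1\le m+\log^*(Ck)$.

It remains to bound $\cD(\phi^{(k)}_1)$ in terms of $A_1$. Let $Z'=Z\cap\{\theta=0\}$ be one of the successive intersections, with $\dim Z=d\ge2$ and $\sup|\theta|=1$. For smooth $\omega$-psh $\phi$, the Poincar\'e--Lelong formula gives
\[
2\pi\cE_{Z'}(\phi)-a\cE_Z(\phi)=\int_Z\log|\theta|^2\,(\omega_\phi^2-\omega^2)\wedge\omega^{d-2}\le C .
\]
Since $\cE_Y(\phi^{(k)}_1)\ge-CA_1$, we get $\cE_X(\phi^{(k)}_1)\ge-C(1+A_1)$. So $\cD(\phi^{(k)}_1)\le C(1+A_1)\le B_1$. Thus $\limsup k^{-1}\log^*\cD(\phi^{(k)}_1)\le t$, and $t$ was arbitrary.

\emph{The sufficient condition.} Testing with a peak section gives $e^{-k\phi^{(k)}_1}\le CN_k\int e^{-k\phi_0}\mu$. Since $\cD(\phi)\le C\osc\phi$ for $\omega$-psh $\phi$, the condition $\log^*\int e^{-k\phi_0}\mu=o(k)$ implies (c). For weights of finite energy, the Moser--Trudinger inequality of \cite{BB} gives $\log\int e^{-k\phi_0}\mu=O(k^{n+1})$.

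\emph{A counterexample.} Let $\theta\in H^0(X,aL)$ define a smooth divisor, with $v=\frac1a\log|\theta|^2\le0$. For positive numbers $R_j$ put
\[
\phi_0=\sum_{j\ge2}2^{-j}\max(v,-R_j).
\]
This weight is $\frac12\omega$-psh. It has zero Lelong numbers, since $\phi_0\ge2^{-j}v-C_j$ for every $j$. Fix $j$ and take $k=2^ja$. Then
\[
kv/2\le k\phi_0\le\max(\log|\theta|^2,-aR_j).
\]
Let $R_j\to\infty$, while the other $R_i$ vary arbitrarily. Orthonormal bases for $\Hilb(\phi_0)$ stay bounded, and by Fatou's lemma their limits are divisible by $\theta$. The limits are not all zero, because $\theta^{k/a}$ has bounded norm. So every limit of $\phi^{(k)}_1$ has a logarithmic pole along a divisor, and thus infinite Dirichlet energy. By lower semicontinuity $\cD(\phi^{(k)}_1)\to\infty$, uniformly in the other $R_i$. We can therefore choose the $R_j$ so that $\log^*\cD(\phi^{(k)}_1)\ge k$ for all $k=2^ja$.
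\end{proof}

\section{The (anti-) canonical setting}\label{sec:can}

Now let $\lambda=\pm1$ and $L=\lambda K_X$. Denote by $\omega^{(k)}_m$ and $\omega_t$ the curvature forms of the iteration and of the flow, so that $\partial_t\omega_t=-\Ric\omega_t-\lambda\omega_t$. These forms do not change if $\mu_\phi$ is replaced by the non-normalized measure $e^{\lambda\phi}\mu$.

\begin{thm}\label{thm:can}
The following statements hold in every $C^l$-norm, uniformly for bounded $m/k$. No upper bound on $m/k$ is needed if $L=K_X$, or if $X$ is a K\"ahler--Einstein Fano manifold without holomorphic vector fields.
\begin{itemize}
\item If $\phi_0\in\cH$, then $\omega^{(k)}_m=\omega_{m/(k-\lambda/2)}+O(k^{-2})$.
\item Let $\phi_0$ be any admissible weight if $L=K_X$, and any bounded Borel weight if $L=-K_X$. Let $\omega_t$ be the weak flow starting at $\omega_{P\phi_0}$, and let $\tau>0$. Then $\omega^{(k)}_m-\omega_{m/k}\to0$ for $m/k\ge\tau$.
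\end{itemize}
\end{thm}

\begin{proof}
\emph{Proof of the first point.} Here $\Ric\mu_\psi=-\lambda\omega_\psi$ and $\bar S=-\lambda n$. By \eqref{G1}, $G_1=\frac\lambda2\dot\phi_t$ modulo functions of $t$. Since $(\partial_t-\cL_t)(t\dot\phi_t)=\dot\phi_t$, we get $dd^c\eta_1=\frac\lambda2t\dot\omega_t$. So Theorem \ref{thm:exp} gives, with $t=m/k$,
\[
\omega^{(k)}_m=\omega_t+\frac{\lambda t}{2k}\dot\omega_t+O(k^{-2}).
\]
The claim follows from Taylor's formula. For a stable flow the error is uniform in $t$, because $\dot\omega_t$ and $\ddot\omega_t$ decay exponentially.

\emph{Proof of the second point.} Let $T_0$ be the iteration map of the fixed measure $\mu$. We work with the non-normalized iteration $T'\phi=T_0((1-\lambda/k)\phi)$ and the corresponding flow $\dot\phi=\log(\MA(\phi)/\mu)-\lambda\phi$. Both are order preserving, the flow is concave, and \eqref{berman} holds for them on bounded time intervals \cite[Theorem 4.18]{Be}. After a rescaling, the result of \cite{GZ} recalled above applies to this flow too.

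Let $\phi^{(k)}_m$ be the $T'$-orbit of $\phi_0\le0$. Comparison with the orbits of constants shows that $\phi^{(k)}_m\le C$ for $m\le k$, and also $\phi^{(k)}_m\ge-C$ if $\phi_0$ is bounded. So in both cases
\begin{equation}\label{compare}
\phi^{(k)}_{m+1}\ge T_0\phi^{(k)}_m-C/k\qquad(m\le k).
\end{equation}
We claim that the conclusion of Proposition \ref{prop:layer} holds for this orbit. For bounded $\phi_0$ this follows from \eqref{compare}, since the $T_0$-orbit satisfies \eqref{crit}.

Let $\lambda=1$ and let $\phi_0$ be admissible. In view of \eqref{compare}, only Step 1 of the proof has to be changed. The integral in \eqref{test} acquires the factor $e^{\phi^{(k)}_m}\le C$. After decreasing $c$, the numbers $a_m(g)$ are still nonincreasing. Moreover $e^{\phi^{(k)}_m}\le W_m^{1/k}\le C$. Put $A=\sup(|g|^2/W_m)$ and $v=\frac1k\log|g|^2$, so that $e^v\le CA^{1/k}$. Then
\[
\int|Dg|^2W_m^{-1+1/k}\mu\le Ck^2A^{1-1/k}\int(1+|\partial v|^2)e^v\mu\le Ck^2A .
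\]
The last inequality comes from integrating $\tr_\omega dd^ce^v\ge(|\partial v|^2-n)e^v$. Thus \eqref{rec} holds without its last term, and \eqref{step1} holds with $m_0=J+1$. No condition on $\cD(\phi^{(k)}_1)$ is needed, and the claim follows.

As in the proof that (c) implies (a), we now get $\phi^{(k)}_{\lceil tk\rceil}\to\phi_t$ uniformly for every $t>0$. For the upper bound one uses \eqref{trace} with the measure $e^{\lambda\phi_0}\mu$, which has the same null sets as $\mu$. Finally, restart the normalized iteration and flow from these weights at time $\tau/2$. This does not change the curvature forms, and Corollary \ref{cor:upgrade} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} Aronson, D.G.: Non-negative solutions of linear parabolic equations. Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{BGM} Berger, M.; Gauduchon, P.; Mazet, E.: Le spectre d'une vari\'et\'e riemannienne. Lecture Notes in Math. 194, Springer, 1971.

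\bibitem{Be} Berman, R.J.: Relative K\"ahler--Ricci flows and their quantization. Anal. PDE 6 (2013), 131--180. arXiv:1002.3717.

\bibitem{BB} Berman, R.J.; Berndtsson, B.: Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''. arXiv:1109.1263.

\bibitem{Cao} Cao, H.D.: Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds. Invent. Math. 81 (1985), 359--372.

\bibitem{DLM} Dai, X.; Liu, K.; Ma, X.: On the asymptotic expansion of Bergman kernel. J. Differential Geom. 72 (2006), 1--41.

\bibitem{DDL} Darvas, T.; Di Nezza, E.; Lu, C.H.: The metric geometry of singularity types. J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem{De} Demailly, J.-P.: Regularization of closed positive currents and intersection theory. J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{Do} Donaldson, S.K.: Some numerical results in complex differential geometry. Pure Appl. Math. Q. 5 (2009), 571--618.

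\bibitem{Fi} Fine, J.: Calabi flow and projective embeddings. With an appendix by K. Liu and X. Ma. J. Differential Geom. 84 (2010), 489--523.

\bibitem{GZ} Guedj, V.; Zeriahi, A.: Regularizing properties of the twisted K\"ahler--Ricci flow. J. Reine Angew. Math. 729 (2017), 275--304.

\bibitem{Hi} Hisamoto, T.: Quantization of the K\"ahler--Ricci flow and optimal destabilizer for a Fano manifold. arXiv:2401.01153.

\bibitem{Io} Ioos, L.: Anticanonically balanced metrics on Fano manifolds. arXiv:2006.05989.

\bibitem{IKPS} Ioos, L.; Kaminker, V.; Polterovich, L.; Shmoish, D.: Spectral aspects of the Berezin transform. arXiv:1811.03155.

\bibitem{Ko} Ko\l odziej, S.: The complex Monge--Amp\`ere equation. Acta Math. 180 (1998), 69--117.

\bibitem{KT} Kuo, H.-J.; Trudinger, N.S.: On the discrete maximum principle for parabolic difference operators. RAIRO Mod\'el. Math. Anal. Num\'er. 27 (1993), 719--737.

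\bibitem{Lu} Lu, Z.: On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch. Amer. J. Math. 122 (2000), 235--273.

\bibitem{Sa} Savin, O.: Small perturbation solutions for elliptic equations. Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Ta} Takahashi, R.: Bergman iteration and $C^\infty$-convergence towards K\"ahler--Ricci flow. arXiv:1606.03019.

\bibitem{TZ} Tian, G.; Zhu, X.: Convergence of K\"ahler--Ricci flow. J. Amer. Math. Soc. 20 (2007), 675--699.

\bibitem{Yau} Yau, S.T.: On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I. Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
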